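# Exact wide-barrier laws for the splitting and anticrossing of excitonic levels in double quantum wells in a magnetic field

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the effective-mass exciton in symmetric and asymmetric double quantum wells in a perpendicular magnetic field, without truncating the subbands or the Landau levels. For symmetric wells we prove the asymptotic law of the lowest splitting as the barrier widens. There are three regimes. In two of them the carriers cross separately, the slower one pays the whole binding energy, and the Coulomb force produces a noninteger power of the well separation. In the third the exciton crosses as a bound pair. We obtain the prefactor inside each regime and the exponent on the boundaries. The usual product of electron and hole splittings has, in general, the wrong exponent. For asymmetric wells we prove, under explicit hypotheses, that the direct and indirect levels anticross, and we find the asymptotic minimum gap.

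## I. Introduction

An exciton crosses the barrier of a double quantum well as two interacting particles. Its level splittings therefore need not follow from those of the electron and the hole.

Kamizato and Matsuura [1] treated these structures variationally, and Dignam and Sipe [2] included the Coulomb mixing needed for wide barriers. Dzyubenko and Yablonskii [3] attributed the wide-barrier splitting of the direct doublet to two-particle tunneling. Second-order perturbation theory in the four lowest pair states gives for this process

$$\Delta\approx\Delta_e\Delta_h/\delta E,\tag{1}$$

where $\Delta_{e},\Delta_h$ are the one-particle splittings and $\delta E$ separates the direct and indirect levels. Vera and Barticevic [4] diagonalized the Hamiltonian in a finite basis of subbands and Landau levels, and found anticrossings of direct and indirect excitons. Sivalertporn *et al.* [5] and Wilkes and Muljarov [6] later solved the in-plane equations accurately, still with finitely many subbands. These calculations carry no error bound on the scale of an exponentially small gap.

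In this work we determine the wide-barrier gaps of the full Hamiltonian of Ref. [4]. Theorem 1 gives the symmetric splitting and replaces Eq. (1). Theorem 2 gives the anticrossing gap. We know of no earlier determination of these laws.

Several ideas come from earlier work. Gor'kov and Pitaevskii, and Herring and Flicker [7], showed by a flux method that product states misjudge the long-range exchange in H$_2$. Reducing a splitting to a hopping integral is standard for one particle [8]; see Ref. [9] for recent magnetic results. Our exponential weights follow Agmon [10], and the exponent is an action of the kind studied by Carmona and Simon [11]. Lemma 3 is an analogue of the two-cluster asymptotics of Lieb and Simon [12]. The main new step is Lemma 5, which follows both carriers through the barrier accurately enough to give the prefactor.

## II. Formalism

As in Ref. [4], the masses are position independent, and the in-plane momentum and angular momentum vanish. Set $\hbar=1$ and

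$$X=(x,y)=(z_e,z_h),\quad z=x-y,\quad r=\sqrt{\rho^2+z^2},$$
$$M=m_e+m_h,\quad m=m_em_h/M,\quad Z=(m_ex+m_hy)/M.$$

Here $m_e,m_h$ are the masses along the growth axis. Let $\mu$ be the in-plane reduced mass, $\omega=eB/\mu>0$, and $g=e^2/\epsilon>0$. The operator

$$h_\perp=-\frac{\nabla_\rho^2}{2\mu}+\frac{\mu\omega^2\rho^2}{8}-\frac\omega2$$

has levels $0,\omega,2\omega,\dots$ and a normalized Gaussian ground state $\chi$. The Hamiltonian is

$$H_L=H_0-W_1-W_2,\qquad H_0=-\frac{\partial_Z^2}{2M}+h,\qquad h=-\frac{\partial_z^2}{2m}+h_\perp-\frac gr,\tag{2}$$

with $W_1=w_e(x)+w_h(y)$, $W_2=w_e(x-L)+w_h(y-L)$ and $w_j=U_j1_{[-d,d]}$, $U_j>0$. The barrier width is $L-2d$. Positive constants $c,C$ never depend on $L$.

We use three standard tools:

- The IMS localization formula and the HVZ theorem [13].
- Harnack's inequality for Schrödinger operators in $\mathbb R^4$ with potentials in $L^p_{\rm loc}$, $p>2$ [14].
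- The Liouville–Green theorem [15]: if $R$ is continuous and integrable at infinity, then $a''=(k^2-2k\beta/s+R(s))a$ has solutions $s^{\pm\beta}e^{\mp ks}(1+o(1))$ with $a'/a\to\mp k$.

The results involve three positive normalized ground states, none depending on $L$.

1. A carrier in one well has state $\phi_j$ and energy $-\varepsilon_j$. With $k_j=\sqrt{2m_j\varepsilon_j}$, we have $\phi_j(x)=N_je^{-k_j|x|}$ outside the well. Its integral equation gives
$$\int w_j\phi_je^{\pm k_jx}dx=N_jk_j/m_j.\tag{3}$$
2. The bulk operator $h$ has state $\phi_X$ and energy $-\varepsilon_X<0$.
3. The single-well operator $H_0-W_1$ has state $\Psi$ and energy $-\mathcal E=-(\varepsilon_e+\varepsilon_h+b)$.

The trial state $\phi_e\phi_h\chi$ shows that the binding energy $b$ is positive. The trial state $\phi_X$ times a broad function of $Z$ shows that $\mathcal E>\varepsilon_X$. The continuum of $H_0-W_1$ starts at $-\max(\varepsilon_e,\varepsilon_h,\varepsilon_X)$, so $-\mathcal E$ is simple and has a gap $\Lambda>0$ above it. Define

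$$\kappa_j=\sqrt{2m_j(\varepsilon_j+b)},\qquad \kappa_X=\sqrt{2M(\mathcal E-\varepsilon_X)},\qquad G_0=(H_0+\mathcal E)^{-1}.$$

For $p=(p_e,p_h)$ write $p\cdot X=PZ+qz$. Then

$$P=p_e+p_h,\qquad q=m\Big(\frac{p_e}{m_e}-\frac{p_h}{m_h}\Big),\qquad Q(p):=\frac{p_e^2}{2m_e}+\frac{p_h^2}{2m_h}=\frac{P^2}{2M}+\frac{q^2}{2m}.$$

The admissible weights are

$$\mathcal P_0=\{Q<\mathcal E,\ |P|<\kappa_X\},\qquad \mathcal P=\{p\in\mathcal P_0:\ |p_e|<\kappa_e,\ |p_h|<\kappa_h\}.$$

Put $X_1=(0,0)$, $X_2=(L,L)$, $\Psi_1=\Psi$ and $\Psi_2(X)=\Psi(X_2-X)$. Let $\Pi_j$ project on $\Psi_j$, and let $G(E)=(H_L+\Lambda\Pi_1+\Lambda\Pi_2-E)^{-1}$.

**Lemma 1.**

(a) If $p\in\mathcal P$, then $e^{p\cdot X}\Psi\in H^1$.

(b) If $p\in\mathcal P_0$, then $e^{p\cdot X}G_0e^{-p\cdot X}$ is bounded.

(c) If $p\in\mathcal P$, then $e^{p\cdot X}G(E)e^{-p\cdot X}$ is bounded uniformly for large $L$ and $E$ near $-\mathcal E$.

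*Proof.* Let $[s]$ denote $s$ clipped to $[-R,R]$, with $R>2d$, and set

$$\varphi_0=p\cdot X-p_e([x]+[x-L])-p_h([y]+[y-L])-q[z].$$

Let $\varphi=\zeta(\varphi_0)$, where $\zeta(0)=0$. We take $\zeta'=0$ on the values of $\varphi_0$ over the squares of half-side $R'\ge2R$ about $X_1,X_2$, and $\zeta'=1$ elsewhere. Then $\varphi-p\cdot X$ is bounded uniformly in $L$, and

$$\mathrm{Re}\,e^{\varphi}(H_L+\mathcal E)e^{-\varphi}=H_L+\mathcal E-Q(\nabla\varphi).$$

Apply the IMS formula with a product partition in $x,y,z$. The cutoffs distinguish whether $x$ or $y$ is near a well center and whether $z$ is near zero. "Near" cutoffs are supported within distance $R$, and "far" cutoffs beyond $R/2$. Up to $O(1/R)$, the last operator has these lower bounds:

| Piece | Lower bound |
|---|---|
| nothing near | $\mathcal E-Q(p)$ |
| only $x$ near | $(\kappa_h^2-p_h^2)/2m_h$ |
| only $y$ near | $(\kappa_e^2-p_e^2)/2m_e$ |
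| only $z$ near | $(\kappa_X^2-P^2)/2M$ |
| $x,y$ near different wells | $b$ |
| remaining pieces, at $X_j$ | $\Lambda(1-\Pi_j)$ |

As $R\to\infty$, one cutoff at $X_j$ tends to 1 on $\Psi_j$ and the others tend to 0. For large $R$ we therefore have

$$H_L+\mathcal E-Q(\nabla\varphi)+\Lambda(\Pi_1+\Pi_2)\ge c.$$

These bounds also hold for bounded truncations of $\varphi$, which justifies the use of unbounded weights.

With the right well omitted, the same table gives a lower bound $c-C1_{\{|X|\le 3R\}}$. Testing it on $e^\varphi\Psi$ proves (a). With both wells omitted it proves (b).

For (c), note that $\varphi-\varphi(X_j)$ vanishes on the $j$th square and is bounded in modulus by $|p\cdot(X-X_j)|+CR$. By (a) for $\pm p$, we get $\|e^\varphi\Pi_je^{-\varphi}-\Pi_j\|\to0$ as $R'\to\infty$, uniformly in $L$. The conjugated operator thus has real part at least $c/2$. ∎

The next lemma controls all Landau levels at once. Let $\mathcal C$ be the cone of functions $\Phi\ge0$ such that $\Phi/\chi$ is nonincreasing in $|\rho|$. Write $\bar\Phi=\int\chi\Phi\,d^2\rho$.

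**Lemma 2.** $\Psi\in\mathcal C$, and $\mathcal C$ is preserved by $G_0$ and by $(h+\lambda)^{-1}$ for $\lambda>\varepsilon_X$. Suppose $\Phi\in\mathcal C$ solves $(H_0+\mathcal E)\Phi=0$, or the single-well equation, within distance 2 of $X$. Then

$$\Phi(X,\rho)\le C\bar\Phi(X')\chi(\rho)\qquad(|X-X'|\le1),\tag{4}$$

with $C$ independent of $X$ and $\Phi$. The analogous bound holds for $h+\lambda$.

*Proof.* By Mehler's formula, $\chi^{-1}e^{-th_\perp}\chi$ is a Gaussian convolution followed by a dilation. It therefore preserves radially nonincreasing functions. The heat flows in $x,y$ and multiplication by $e^{tW_1}$ or $e^{t\min(g/r,n)}$ also preserve $\mathcal C$. Trotter's formula and $n\to\infty$ give invariance under the full semigroups. Integrating in $t$, or letting $t\to\infty$, proves the first assertions.

Finally, $\Phi/\chi$ is largest at $\rho=0$. Harnack's inequality on $|\rho|\le1$ then gives Eq. (4). It applies because $1/r$ is uniformly locally in $L^{5/2}(\mathbb R^4)$. ∎

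If $p\in\mathcal P$ has nonnegative components, all its sign changes lie in $\mathcal P$. Hence

$$\Psi\le Ce^{-p_e|x|-p_h|y|}\chi.\tag{5}$$

**Lemma 3.** If $\kappa_h<\kappa_X$, there is $A_h>0$ such that, as $y\to\infty$,

$$\Psi=y^{gm_h/\kappa_h}e^{-\kappa_hy}\,[A_h\phi_e(x)\chi+o(1)]\quad\text{in }L^2(dx\,d^2\rho).\tag{6}$$

Exchanging the carriers defines $A_e$ when $\kappa_e<\kappa_X$.

*Proof.* Write $\kappa=\kappa_h$ and $\psi_0=\phi_e\chi$. The operator $h_1=-\partial_x^2/2m_e-w_e+h_\perp+\varepsilon_e$ has kernel spanned by $\psi_0$ and a gap above it. With $K=(\kappa^2+2m_hh_1)^{1/2}$,

$$\Psi(y)=m_h\int K^{-1}e^{-K|y-y'|}j(y')\,dy',\qquad j=(g/r+w_h)\Psi\ge0.$$

Put $a=\langle\psi_0,\Psi(y)\rangle$ and $n=\|\Psi(y)-a\psi_0\|$. Positivity of $j$ gives $|a'|\le\kappa a$, so $a\ge ce^{-\kappa|y|}$. The gap gives, for some $\kappa'>\kappa$,

$$n(y)\le C\int e^{-\kappa'|y-y'|}\|j(y')\|\,dy'.\tag{7}$$

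Use Eq. (5) with a small $p_e>0$ and $p_h=\kappa-p_e/8$. On $|x|\ge|y|/2$ it gives $\Psi\le Ce^{-(\kappa+c)|y|-c|x|}\chi$. Elsewhere $1/r\le2/|y|$. Since $1/r$ is locally square integrable in $(x,\rho)$,

$$\|j\|\le C\frac{a+n}{1+|y|}+Ce^{-(\kappa+c)|y|}.\tag{8}$$

In particular $\|j\|\le Cn/R+C_Ra$ for every $R\ge1$.

The function $n$ is bounded, so $n_\delta=\sup n/(a+\delta)$ is finite for $\delta>0$. Also $(a+\delta)(y')\le e^{\kappa|y-y'|}(a+\delta)(y)$. Equation (7) then gives $n_\delta\le Cn_\delta/R+C'_R$. Taking $R$ large and $\delta\to0$ shows $n\le Ca$. Equations (7) and (8) improve this to $n=O(a/y)$.

Since $\|(g/r-g/y)\psi_0\|=O(y^{-2})$, we obtain

$$a''=\big[\kappa^2-2m_hg/y+O(y^{-2})\big]a.$$

As $a$ is positive and bounded, the Liouville–Green theorem proves Eq. (6). ∎

**Lemma 4.** Let $q>0$, $\lambda=q^2/2m>\varepsilon_X$ and $\gamma=gm/q$. There is a positive solution $f\in\mathcal C$ of $(h+\lambda)f=0$, and constants $c_\pm>0$, such that

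$$f=|z|^{\mp\gamma}e^{qz}[c_\pm\chi+o(1)],\qquad \partial_zf-qf=o(\bar f)\qquad(z\to\pm\infty)\tag{9}$$

in $L^2(d^2\rho)$. Moreover $\|\partial_zf\|\le C\bar f$ for all $z$.

*Proof.* Normalize $f_n=(h+\lambda)^{-1}(1_{[n,n+1]}\chi)$ by $\bar f_n(0)=1$. By Lemma 2 and elliptic compactness, a subsequence converges to a positive solution $f\in\mathcal C$ with $f\le C\bar f\chi$. Thus

$$\bar f''=\big[q^2-2mg/|z|+O(|z|^{-3})\big]\bar f .$$

For $z<-2mg/q^2$ each $\bar f_n$ is convex, positive and square integrable, hence increasing. So $\bar f$ is the decaying solution at $-\infty$. It cannot also decay at $+\infty$, since $-\lambda$ lies below the spectrum of $h$. This gives the asymptotics of $\bar f$, and $\bar f'/\bar f\to q$ at both ends.

The Landau gap gives a representation like Eq. (7) for $f_\perp=f-\bar f\chi$. For some $q'>q$,

$$\|f_\perp(z)\|+\|\partial_zf_\perp(z)\|\le C\int e^{-q'|z-z'|}\bar f(z')\,\|\chi/r(z')\|\,dz'\le\frac{C\bar f(z)}{1+|z|}.$$

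No homogeneous term occurs, because $f$ grows more slowly than $e^{q'|z|}$. The last step uses that $\|\chi/r(z')\|$ is locally integrable and at most $1/|z'|$. ∎

## III. Results

### A. Symmetric double quantum well

Let $\Delta(L)$ be the difference of the two lowest levels of $H_L$, and let $v_X=\sqrt{2\varepsilon_X/m}$.

**Theorem 1.** As $L\to\infty$, the following laws hold.

**(e)** Suppose $k_e/m_e-\kappa_h/m_h>v_X$. Put

$$v_e=\frac{k_e}{m_e},\quad v_h=\frac{\kappa_h}{m_h},\quad\sigma=1-\frac{v_h}{v_e},\quad\eta=\frac g{v_h}+\frac g{v_e-v_h},$$

and take $c_\pm$ from Lemma 4 with $q=m(v_e-v_h)$. Then

$$\boxed{\ \Delta\sim2A_h^2N_e^2v_e\,\frac{c_-}{c_+}\,\frac{\Gamma(\eta+1)^2}{\Gamma(2\eta+2)}\,(\sigma L)^{2\eta+1}\,e^{-(k_e+\kappa_h)L}.\ }\tag{10}$$

**(h)** If $k_h/m_h-\kappa_e/m_e>v_X$, the same law holds with the carriers exchanged.

**(X)** If both differences are smaller than $v_X$, then

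$$\boxed{\ \Delta=\frac{2MD^2}{\kappa_X}e^{-\kappa_XL}\big[1+O(e^{-cL})\big],\ }\qquad D=\langle e^{\kappa_XZ}\phi_X,\,W_1\Psi\rangle>0.\tag{11}$$

If either difference equals $v_X$, then $L^{-1}\ln\Delta\to-\kappa_X$.

In case (e), $v_e$ and $v_h$ are velocities in imaginary time. The hole leaves first and carries the whole binding energy. The electron leaves later, overtakes the hole, and arrives first. The ratio $c_-/c_+$ is the amplitude for this overtaking, and the Gamma functions come from summing over the electron's departure time. The proof has four steps.

#### Step 1: The exponent

Let $p^*$ maximize $P$ on the arc $Q(p)=\mathcal E$ that joins $(k_e,\kappa_h)$ to $(\kappa_e,k_h)$ in the positive quadrant. Set

$$S_0=P(p^*),\qquad S=\min(S_0,\kappa_X),\qquad \bar p=(S/S_0)p^*.$$

Along the arc, $dP/dp_e=1-(p_e/m_e)/(p_h/m_h)$ is decreasing. So $p^*$ is the point with $q=0$ if there is one, and otherwise the endpoint with the smaller $|q|$. Since $S_0^2/2M=\mathcal E-q^2/2m$, we have $S_0<\kappa_X$ exactly when $|q(p^*)|>mv_X$.

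Thus $S=k_e+\kappa_h<\kappa_X$ in case (e), and $S=\kappa_e+k_h<\kappa_X$ in case (h). In case (X), $S=\kappa_X<S_0$. On the boundaries, $S=S_0=\kappa_X$. In all cases $(1-s)\bar p\in\mathcal P$ for $0<s<1$.

#### Step 2: Reduction to a hopping integral

Put $F=W_1\Psi_1$ and $F_2=W_2\Psi_2$, so that $\Psi_1=G_0F$. We show that

$$\Delta=2t\,[1+O(e^{-cL})]+O(e^{-(S+c)L}),\qquad t=\langle F,G_0F_2\rangle.\tag{12}$$

The reflection $X\to X_2-X$ commutes with $H_L$. In each parity sector $\Pi_1+\Pi_2$ has rank one. By the positivity established in Lemma 1, each sector has at most one level below $-\mathcal E+c$. The approximate eigenstates $\Psi_\pm=\Psi_1\pm\Psi_2$ show that these levels exist. They are $E_\pm=-\mathcal E-\nu_\pm$ with $\nu_\pm=O(e^{-cL})$, and they satisfy

$$\tfrac12\Lambda\langle\Psi_\pm,G(E_\pm)\Psi_\pm\rangle=1.$$

Define

$$r_1=W_2\Psi_1,\quad r_2=W_1\Psi_2,\quad I=\langle\Psi_1,\Psi_2\rangle,\quad T_{ij}(E)=\langle r_i,G(E)r_j\rangle.$$

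We have $G(E_\pm)^{-1}\Psi_\pm=[\nu_\pm+\Lambda(1\pm I)]\Psi_\pm-(r_1\pm r_2)$. Using this twice gives the exact equations

$$\nu_\pm(1\pm I+\nu_\pm/\Lambda)=\langle\Psi_1,r_1\rangle\pm t+T_{11}(E_\pm)\pm T_{12}(E_\pm).\tag{13}$$

Subtract them. The term $\langle\Psi_1,r_1\rangle$ cancels, and the resolvent identity gives $T_{11}(E_+)-T_{11}(E_-)=O(e^{-cL})|\nu_+-\nu_-|$. Lemma 1 gives $I,t=O(e^{-(S-\delta)L})$ for every $\delta>0$, so $I\nu_\pm=O(e^{-(S+c)L})$.

It remains to bound $T_{12}$. Split $r_1$ and $r_2$ into electron-well and hole-well parts.

- For the electron–electron term, use Lemma 1(c) with weight $(0,(1-s)\bar p_h)$. Equation (5) gives the decay rate $(1-s)(2\bar p_e+\bar p_h)$.
- The hole–hole term likewise has rate $(1-s)(\bar p_e+2\bar p_h)$.
- For the mixed terms use no weight. Equation (5) gives every rate below $\min(\kappa_e,\kappa_X)+\min(\kappa_h,\kappa_X)$.

The last sum exceeds $S$. Indeed both $\bar p_j<\kappa_X$, and $\bar p\neq(\kappa_e,\kappa_h)$ because $Q(\kappa_e,\kappa_h)=\mathcal E+b$. Thus $T_{12}=O(e^{-(S+c)L})$ for small $s$. This proves Eq. (12) for $\nu_+-\nu_-$. The lower bounds on $t$ below show that this difference is positive, so it equals $\Delta$.

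#### Step 3: Case (X) and the boundaries

Let $\Pi_X$ project on $\phi_X$ in the relative variables, and let $\Lambda_X$ be the gap of $h$ above $-\varepsilon_X$. Put $\kappa'^2=\kappa_X^2+2M\Lambda_X$. Then

$$G_0=(H_0+\mathcal E+\Lambda_X\Pi_X)^{-1}+M\Big(\frac{e^{-\kappa_X|Z-Z'|}}{\kappa_X}-\frac{e^{-\kappa'|Z-Z'|}}{\kappa'}\Big)\Pi_X.\tag{14}$$

Take $p=(1+s)\bar p$ with $s>0$ small. Then $Q(p)<\mathcal E$, $\kappa_X<P<\kappa'$, and $0<p_j<\min(\kappa_j,\kappa_X)$. Since $F$ lives on the strips $|x|\le d$ and $|y|\le d$, Eq. (5) gives $e^{|p\cdot X|}F\in L^2$. Also $q^2/2m<\varepsilon_X$, so Agmon's estimate gives $e^{|qz|}\phi_X\in L^2$.

Repeat the proof of Lemma 1(c) with $\varphi=PZ+q(z-[z])$. The two lower bounds are now $\mathcal E-Q(p)$ and $(\kappa'^2-P^2)/2M$, and $e^\varphi\Pi_Xe^{-\varphi}\to\Pi_X$ as $R\to\infty$. So the first term of Eq. (14) is bounded with weight $p$ and contributes $O(e^{-PL})$ to $t$.

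The projection $\hat F(Z)=\langle\phi_X,F\rangle_{z,\rho}$ satisfies $e^{P|Z|}\hat F\in L^2$. Hence

$$t=\frac M{\kappa_X}\iint\hat F(Z)\hat F(Z')e^{-\kappa_X|L-Z-Z'|}dZ\,dZ'+O(e^{-PL})=\frac{MD^2}{\kappa_X}e^{-\kappa_XL}\big[1+O(e^{-cL})\big].$$

This proves Eq. (11).

For any parameters, the same calculation applies to $F$ restricted to a bounded set, with $q=0$ and $P$ just above $\kappa_X$. Since $G_0$ has a positive kernel, $t\ge ce^{-\kappa_XL}$. With the upper bound of Step 2, this settles the boundaries.

#### Step 4: Case (e)

Write $k=k_e$, $\kappa=\kappa_h$, so $p^*=(k,\kappa)$. Put $\beta=g/v_h$ and $\gamma=g/(v_e-v_h)$, so $\eta=\beta+\gamma$. Lemmas 3 and 4 apply, and

$$u=e^{SZ}f$$

solves $(H_0+\mathcal E)u=0$ exactly.

Split $F=F^\sharp+F^\flat$, where $F^\sharp$ is the part on $|x|\le d$, $y>d$. By Eq. (6), $e^{p^*\cdot X}F^\sharp$ grows like $y^\beta$. Since $k<\min(\kappa_e,\kappa_X)$, Eq. (5) gives $e^{p^*\cdot X+c|X|}F^\flat\in L^2$.

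The coordinate $\xi=y-(1-\sigma)x$ is constant along the velocity $(v_e,v_h)=\nabla Q(p^*)$. Define $p_s$ by

$$p_s\cdot X=p^*\cdot X+s\xi-C_0s^2x.$$

For a large fixed $C_0$, we have $p_s\in\mathcal P_0$ for all small $s\ne0$.

**Lemma 5.** Let $\xi_0\ge0$, $\delta>0$ and $\xi_0+5\delta<\sigma$. Let $F'$ be the restriction of $F$ to a subset of $\{|x|\le\delta L,\ |\xi-\xi_0L|\le\delta L\}$ in the $X$ plane. For large $L$,

$$e^{SL}\langle F',G_0F_2\rangle=\frac{A_hN_e}{c_+}(\vartheta L)^\eta\langle F',u\rangle+O(e^{-cL}),\tag{15}$$

for some $\vartheta$ with $|\vartheta-(\sigma-\xi_0)|\le4\delta$.

*Proof.* Let $\Phi=G_0F'\in\mathcal C$. Lemma 1(b) with $p_{\pm s}$ gives, for each small $s>0$,

$$\big\|e^{p^*\cdot X+s|\xi-\xi_0L|-C_0s^2x}\,\Phi\big\|\le C_se^{2s\delta L}.\tag{16}$$

Taking $s\ll\delta$ shows that $e^{p^*\cdot X}\Phi$ is exponentially small where $x\le2L$ and $|\xi-\xi_0L|>3\delta L$, even with polynomial weights. Define the window

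$$\Omega=\{L-d\le x\le(1+\delta)L,\ |\xi-\xi_0L|\le3\delta L\}.$$

On $\Omega$ we have $z=\sigma x-\xi\ge cL$.

*Flux identity.* Let $\theta(x)=\phi_e(x)e^{-kx}/N_e$. It equals 1 for $x<-d$, and satisfies $|\theta'|\le Ce^{-2kx}$ and $\theta''+2k\theta'=-2m_ew_e\theta$. Translate $\theta$ and $w_e$ to a point $x_0\in[L,(1+\delta/2)L]$. Then

$$(H_0+\mathcal E)(\theta u)=w_e\theta u-m_e^{-1}\theta'e^{SZ}(\partial_zf-qf).$$

We pair this with $\Phi$. Integration by parts is justified because $e^{\kappa''|y|}\Phi\in L^2$ for some $\kappa''>\kappa$, by Lemma 1(b), while $\theta u$ is bounded by a polynomial times $e^{\kappa y-k|x|}\chi$. Put

$$J(x_0)=\langle\Phi,w_e\theta u\rangle,\qquad Y(x)=\int\bar\Phi\,\bar u\,dy.$$

Inside $\Omega$, Eqs. (4) and (9) control the term containing $\theta'$. Outside $\Omega$, that term is $O(e^{-cL})$ by Eq. (16); for $x>(1+\delta)L$ we use the decay of $\theta'$ and take $s$ small. Since $\theta=1$ on the support of $F'$,

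$$\langle F',u\rangle=J(x_0)+o(1)\int_{x_0-d}^\infty e^{-2k(x-x_0)}Y(x)\,dx+O(e^{-cL}),\tag{17}$$

uniformly in $x_0$.

*Absorbing the error.* Both $\Phi/\chi$ and $u/\chi$ are nonincreasing in $|\rho|$. Chebyshev's integral inequality gives $\int\Phi u\,d^2\rho\ge\bar\Phi\bar u$, and Eq. (4) then gives $J(x_0)\ge cY(x_0)$.

Let $Y_*=\sup_{x\ge L}e^{-k(x-L)}Y(x)$. By Eqs. (4) and (16), $Y_*$ is finite and the supremum over $x\ge(1+\delta/2)L$ is $O(e^{-cL})$. On the remaining range we use Eq. (17), noting that $Y$ on $[L-d,L]$ is comparable to $Y(L)$. The result is

$$Y_*\le C\langle F',u\rangle+o(1)Y_*+O(e^{-cL}).$$

Consequently

$$J(L)=[1+o(1)]\langle F',u\rangle+O(e^{-cL}),\qquad Y(L)\le C\langle F',u\rangle+O(e^{-cL}).\tag{18}$$

*Comparison with $F_2$.* Take $x_0=L$. On the part of $\Omega$ with $|x-L|\le d$, Eqs. (6) and (9) give, in $L^2(dx\,d^2\rho)$,

$$F_2=(L-y)^\beta e^{-\kappa(L-y)}\,w_e\,[A_h\phi_e\chi+o(1)],$$
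$$w_e\theta u=(L-y)^{-\gamma}e^{kL+\kappa y}\,w_e\,[(c_+/N_e)\phi_e\chi+o(1)].$$

To leading order their ratio is $(A_hN_e/c_+)e^{-SL}(L-y)^\eta$, where $L-y=\sigma L-\xi+O(1)$. By Eq. (4), the errors contribute $o(1)L^\eta Y(L)$ to $e^{SL}\langle\Phi,F_2\rangle$.

The rest of $F_2$ contributes $O(e^{-cL})$, by Eq. (16). On the electron strip this is immediate. On the hole strip $|y-L|\le d$, the points with $|x-L|\le\delta L$ have $\xi>(\xi_0+3\delta)L$. For its other points we use the exponential decay of $e^{SL-p^*\cdot X}F_2$ in $|x-L|$. Equation (18) now proves Eq. (15). ∎

We finish by summing over the source. Fix a small $\tau>0$. Equations (3), (6) and (9) give

$$\int F^\sharp u\,dx\,d^2\rho=A_hN_ev_ec_-\,y^\eta\,[1+o(1)]\qquad(y\to\infty).$$

Cut $d<y<(\sigma-\tau)L$ into slices of length at most $\delta L$, with $5\delta<\tau$, and apply Lemma 5 to each. Letting $L\to\infty$ and then $\delta\to0$, their contribution to $te^{SL}L^{-2\eta-1}$ tends to

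$$A_h^2N_e^2v_e\frac{c_-}{c_+}\int_0^{\sigma-\tau}\xi^\eta(\sigma-\xi)^\eta\,d\xi.\tag{19}$$

Three contributions to $te^{SL}$ remain.

1. The part of $F^\flat$ with $|X|\le\delta L/2$ gives $O(L^\eta)$ by Lemma 5, since $\langle F^\flat,u\rangle<\infty$. The rest of $F^\flat$ gives $O(e^{-cL})$, by Lemma 1(b) with $(1-s)p^*$.
2. Pair the part of $F^\sharp$ having $y>(\sigma-\tau)L$ with the part of $F_2$ farther than $2\tau L$ from $X_2$. The weight $p_{-s}$ has $P=S-s\sigma-C_0s^2$. It bounds this term by a polynomial in $L$ times $e^{-(s\tau-C_0s^2)L}$, which is exponentially small for small $s>0$.
3. Pair the same part of $F^\sharp$ with the rest of $F_2$. By positivity and reflection, this is at most $e^{SL}\langle F1_{|X|\le2\tau L},G_0F_2\rangle$. Lemma 5 bounds it by $C\tau^{\eta+1}L^{2\eta+1}+O(L^\eta)$.

Letting $\tau\to0$ in Eq. (19) and using Eq. (12) proves Eq. (10). Case (h) follows by exchanging the carriers. This completes the proof of Theorem 1. ∎

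**Corollary.** The ratio $\Delta/(\Delta_e\Delta_h)$ tends to zero exponentially, except possibly in case (X) with $k_e/m_e=k_h/m_h$. Since $\delta E\to b>0$, Eq. (1) is exponentially too large.

*Proof.* The splitting $\Delta_j$ decays at rate $k_j$, so we need $S>k_e+k_h$. This is immediate unless $S=\kappa_X<S_0$.

For that case we use Royen's inequality [16]: symmetric convex sets are positively correlated under every centered Gaussian measure. Let $H_{00}=H_0+g/r$ and $\psi=e^{-|X|^2}\chi$, and put

$$I_T(V)=\frac{\langle\psi,e^{-T(H_{00}-V)}\psi\rangle}{\langle\psi,e^{-TH_{00}}\psi\rangle}.$$

Trotter's formula expresses $I_T(V)$ as a limit of centered Gaussian averages. For $V=W_1$ and for truncations of $g/r$, the integrands are positive mixtures of indicators of symmetric convex sets. Hence $I_T(W_1+g/r)\ge I_T(W_1)I_T(g/r)$.

Since $\psi>0$, the growth rates as $T\to\infty$ are given by the bottoms of the spectra. This yields $\mathcal E\ge\varepsilon_e+\varepsilon_h+\varepsilon_X$, so

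$$\kappa_X^2\ge2M(\varepsilon_e+\varepsilon_h)\ge(k_e+k_h)^2.$$

The last inequality is strict unless $k_e/m_e=k_h/m_h$. ∎

### B. Asymmetric double quantum well

Now give the right well half-width $d'$, with unchanged depths, and mark its one-particle quantities by primes. We consider the anticrossing of Ref. [4], between the left direct exciton and the indirect exciton whose electron is on the right. We assume:

1. There is a $d_*$ with $\varepsilon_e'(d_*)=\varepsilon_e+b$. Equivalently, $\varepsilon_e+b<U_e$.
2. $\kappa_e<\min(2k_h,\kappa_X)$.
3. There is no accidental resonance. That is, at $d'=d_*$ the energy $-\mathcal E$ lies neither in the spectrum of $H_0-W_2$ nor in that of a noninteracting pair with the electron on the left and the hole on the right.

**Theorem 2.** There is a closed interval $\mathcal I$ about $d_*$ such that, for $d'\in\mathcal I$ and large $L$, exactly two levels lie in a fixed window about $-\mathcal E$. They do not cross, and

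$$\min_{d'\in\mathcal I}(E_2-E_1)\sim2A_eN_e'(d_*)\,\frac{\kappa_e}{m_e}\,L^{gm_e/\kappa_e}\,e^{-\kappa_eL}.\tag{20}$$

At a width tending to $d_*$, the two eigenstates become equal mixtures of the direct and indirect excitons.

*Proof.* Use the partition of Lemma 1 for lower bounds and localized trial states for upper bounds. By min–max, the levels below the continuum converge, with multiplicity, to those of the two direct problems and the two noninteracting indirect problems. The convergence is uniform in $d'$ near $d_*$. Assumption 3 leaves exactly two levels near $-\mathcal E$, at a fixed distance from the rest of the spectrum.

Let $(E_I,\Psi_I)$ be the positive ground state with only the wells $w_e'(x-L)$ and $w_h(y)$, and with the attraction $g/r$ kept only on $z>\delta L$. This attraction has norm $O(1/L)$. Therefore

$$E_I\to-\varepsilon_e'-\varepsilon_h,\qquad\|\Psi_I-\phi_e'(x-L)\phi_h(y)\chi\|\to0.$$

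The proof of Lemma 1(a), without the diagonal strip, bounds $e^{p_e|x-L|+p_h|y|}\Psi_I$ in $H^1$ for $0\le p_e<k_e'$ and $0\le p_h<k_h$. The residuals are

$$(H_L+\mathcal E)\Psi=-W_2\Psi,$$
$$(H_L-E_I)\Psi_I=-\big[w_e(x)+w_h'(y-L)+(g/r)1_{z\le\delta L}\big]\Psi_I.$$

Choose $\delta$ and $\mathcal I$ small. Assumption 2, Eq. (5) and Hardy's inequality give a $\kappa_0>\kappa_e/2$ such that the following are all $O(e^{-\kappa_0L})$: both residuals, the norm of each state on the support of its residual, and the overlap $\langle\Psi,\Psi_I\rangle$.

Projecting the two states on the two-level spectral subspace changes their inner products and matrix elements by $O(e^{-2\kappa_0L})$. After orthonormalizing and subtracting the mean energy, $H_L$ becomes

$$\begin{pmatrix}-\Theta/2&-t_I\\-t_I&\Theta/2\end{pmatrix}+O\big(e^{-2\kappa_0L}+|\Theta|e^{-\kappa_0L}\big),\qquad\Theta=E_I+\mathcal E,\quad t_I=\langle W_2\Psi,\Psi_I\rangle.$$

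The hole-well part of $t_I$ is $O(e^{-2\kappa_0L})$. For the electron-well part, Lemma 3 gives, uniformly on $\mathcal I$,

$$t_I=A_eL^{gm_e/\kappa_e}e^{-\kappa_eL}\Big[\int w_e'\phi_e'e^{-\kappa_ex}dx+o(1)\Big].$$

The integral is positive and continuous in $d'$. Since $2\kappa_0>\kappa_e$,

$$E_2-E_1=[1+o(1)]\sqrt{\Theta^2+4t_I^2}>0.\tag{21}$$

The detuning $\Theta$ is continuous in $d'$. It converges uniformly to $\varepsilon_e+b-\varepsilon_e'(d')$, which is strictly decreasing and vanishes at $d_*$. Thus $\Theta$ has a zero tending to $d_*$, and every minimizer of the gap also tends to $d_*$. At $d_*$ we have $k_e'=\kappa_e$, so Eq. (3) evaluates the integral and gives Eq. (20). At the zero of $\Theta$ the eigenvectors are $(\Psi\pm\Psi_I)/\sqrt2+o(1)$. ∎

### C. Magnetic field effects

The field enters the exponents only through $b$ and $\varepsilon_X$. Equation (1), by contrast, has a field-independent exponent.

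Elementary bounds identify the regime of the 100 Å GaAs wells of Ref. [4] at 10 T. Their parameters are $m_e=0.067m_0$, $m_h=0.45m_0$, $\mu\simeq0.040m_0$, $\epsilon=12.5$, $U_e\simeq257$ meV and $U_h\simeq171$ meV. Comparison with the planar Coulomb problem gives

$$b,\ \varepsilon_X\le2\mu g^2+\omega/2<28.5\ \text{meV}.$$

Comparison with an infinite well gives $\varepsilon_e>200$ meV, while $\varepsilon_h+b<U_h+b<200$ meV. Hence $v_h/v_e<\sqrt{m_e/m_h}<0.39$, and

$$\tfrac12m(v_e-v_h)^2=(m_h/M)\,\varepsilon_e\sigma^2>64\ \text{meV}>\varepsilon_X.$$

These wells are in regime (e).

The field can change the regime. Case (X) holds whenever $\varepsilon_X\ge\max(m_h\varepsilon_e,m_e\varepsilon_h)/M$. Also $\varepsilon_X\to\infty$ as $B\to\infty$: for a trial state $\chi(\rho)\psi(z)$ with $\psi(0)\neq0$, the Coulomb integral diverges. Thus every structure in regime (e) or (h) passes to bound-pair tunneling at a sufficiently strong field.

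## IV. Conclusion

We have obtained the wide-barrier splitting of the lowest direct doublet and the direct–indirect anticrossing gap, with all subbands, their continua and all Landau levels included. The symmetric exponent is $k_e+\kappa_h$, $\kappa_e+k_h$ or $\kappa_X$, according to an explicit velocity criterion. The prefactors involve only single-well and bulk quantities.

The laws are asymptotic, and we have not estimated their accuracy for barriers a few nanometers wide. On the boundaries between regimes we have proved only the exponent. As in Ref. [4], the model omits valence-band mixing and dipolar energy transfer between the wells.
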